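# Probing all thermal correlation functions in parallel with compensated many-body Ramsey interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body Ramsey interferometry measures the response of a spin system to a pulse on one site, so that all $N^2$ Green's functions of $N$ spins require of order $N$ experiments. We show that at nonzero temperature a finite fraction of the sites can be probed in the same run, provided each pulse includes a quasi-local cooling process that cancels its heating exactly. For any finite-range Hamiltonian, at fixed temperature and accuracy, $O(\log N)$ runs then determine all commutator and anticommutator Green's functions at an arbitrary time $t$. Each run uses one Gibbs state, a circuit of polylogarithmic depth, and one forward evolution. For frequencies up to $\Omega$ and error $\epsilon$ the leading cost is $e^{\beta\Omega}\epsilon^{-2}\log N$. When the evolution is a black box, we prove that this is optimal for $e^{\beta\Omega}\le N$, and that unitary pulses need at least of order $\sqrt N$ runs. We apply the results to the Heisenberg model and the long-range transverse field Ising model.

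---

The linear response of a quantum magnet in equilibrium, and its fluctuations, are encoded in the Green's functions

$$
G^{ab,\mp}_{ij}(t)=-i\,\mathrm{Tr}\,\rho\,\big[\sigma^b_j(t)\sigma^a_i\mp\sigma^a_i\sigma^b_j(t)\big],\qquad t\ge0. \tag{1}
$$

Here $\rho=e^{-\beta H}/Z$, $O(t)=e^{iHt}Oe^{-iHt}$, and $\hbar=1$. At each time these functions form $N\times N$ matrices. In a disordered sample all their entries matter. In a clean sample their Fourier transforms give the spectra seen in neutron scattering.

Knap *et al.* [1] showed that a quantum simulator can measure the commutator function directly, by rotating spin $i$, evolving, and reading out all spins. Later work removed their symmetry assumptions and extended the method [2–5]. One pulse yields one row of the matrix, so all rows take of order $N\epsilon^{-2}\log N$ runs. Pulses whose light cones do not meet can share a run, but this saving disappears at late times.

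Several ways of parallelizing the measurement are known. Weak simultaneous probes have been proposed in time [6] and in space [7]. For interacting thermal states, we know of no bound on their back-action that is uniform in $N$ and $t$. All two-point functions can be sampled together at infinite temperature [8], and all time lags of one operator pair can be sampled with a clock register [9]. Coherent estimation of $N^2$ observables takes $\tilde O(N/\epsilon)$ calls to a state-preparation unitary and its inverse [10].

The closest result is due to Chen and Gilyén [11]; see also Ref. [12]. They estimate $n$ bounded observables from $O(\epsilon^{-2}\log n)$ Gibbs states, using measurements that preserve $\rho$ on average. The observables are treated one after another, with $\tilde O(n/\epsilon^2)$ uses of their block encodings. For Eq. (1) this means $\tilde O(N^2/\epsilon^2)$ evolutions over the full time $t$, both forward and backward.

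In this paper, we reduce the number of Gibbs states *and* the number of evolutions to $O(\log N)$, independently of $t$. We take the idea of a Gibbs-preserving measurement from Refs. [11,12], and the form of its generator from Refs. [13,14]. The new step is to show that the imprint of one such pulse survives all distant ones, so that a single evolution carries the response to all of them. We also prove matching lower bounds.

**Compensated Ramsey interference.—** We consider $N$ spins $1/2$ with $H=\sum_Xh_X$. Each term acts on at most $k$ spins, and $\sum_{X\ni i}\|h_X\|\le J$ for every site $i$. No symmetry is assumed. We set $\tau=\max(\beta,1/J)$, fix a frequency $\Omega\ge1/\tau$, and smear the probed spin in time,

$$
A_i=\int du\,f(u)\,\sigma^a_i(u),\qquad f(u)=\frac{\sin\Omega u}{\pi u}\,e^{-u^2/2\tau^2}. \tag{2}
$$

Replacing $\sigma_i^a$ by $A_i$ in Eq. (1) defines the windowed function $G^{ab,\mp}_{ij}(t;\Omega)$. Its spectral function is that of $G$ multiplied by $\chi(\omega)=\mathrm{Prob}(|\omega+\zeta/\tau|\le\Omega)$, with $\zeta$ a standard normal variable. This window is a box of half-width $\Omega$ with rounded edges. We remove it below.

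The pulses are built from

$$
F_i=A_i/\kappa,\qquad \tilde F_i=\rho^{1/2}F_i\,\rho^{-1/2},\qquad \kappa=5(\Omega\tau)^2e^{\beta\Omega/2}. \tag{3}
$$

Both operators have norm at most one. A *compensated pulse* of length $s$ on site $i$ is the Lindblad evolution, for a dimensionless time $s$, with the three jump operators

$$
L_{i,\pm}=(1\pm e^{i\phi}F_i)/\sqrt2\qquad\text{and}\qquad\tilde F_i \tag{4}
$$

and the Hamiltonian

$$
Q_i=\frac\beta8\int du\,g(u)\,i[H,D_i(u)],\qquad D_i=F_i^2+\tilde F_i^\dagger\tilde F_i,\qquad g(u)=\frac{4}{\pi\beta}\ln\coth\frac{\pi|u|}{\beta}. \tag{5}
$$

The pulse returns a flag $z_i$, equal to the sign of the first $L_{i,\pm}$ jump, or to zero if there is none. For $\phi=-\pi/2$, the operators $L_{i,\pm}$ have the form of the $\pi/2$ rotations of Ref. [1], with $F_i$ in place of the Pauli matrix. The unmonitored jump $\tilde F_i$ favors transitions that lower the energy and, together with $Q_i$, cancels the heating.

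A run consists of four steps:

1. Prepare $\rho$ and draw $s$ uniformly from $[0,1]$.
2. Apply a pulse of length $s$ to every site of a set $C$, in any order, and record the flags.
3. Evolve with $H$ for a time $t$.
4. Measure $\sigma_j^b$ on all sites, with outcomes $y_j=\pm1$.

For $i\in C$ and every $j$, the signal is

$$
M_{ij}=\mathbb E\,[\kappa\,w(s)\,z_i\,y_j]. \tag{6}
$$

The weight $w$ is an explicit polynomial of degree $m$ that extrapolates to short pulses (Appendix A). It obeys $|w|\le W:=(m+1)^4/2$.

Two facts allow the pulses to share a run. First, a pulse averaged over its flag leaves $\rho$ exactly invariant. Second, the imprint of pulse $i$ arises from multiplying $\rho$ by operators localized near $i$. A distant pulse nearly commutes with these operators and fixes $\rho$, so it leaves the imprint nearly intact. Both facts concern the state *before* the evolution, which is why the light cone at time $t$ never enters.

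To quantify the remaining crosstalk, let $\gamma$ be the centered Gaussian density of variance $2\tau^2$, and define

$$
c_{il}(u)=\max_{a,b}\|[\sigma^a_i(u),\sigma^b_l]\|,\qquad
\bar c_{il}=\max_{n=0,1,2}\int du\,(\gamma*\gamma*g^{*n})(u)\,c_{il}(u). \tag{7}
$$

Here $g$ is a probability density and $g^{*n}$ is its $n$-fold convolution. Only times of order $\tau$ carry appreciable weight.

**Theorem 1.** *Let $\mathcal G_{ij}=G^{ab,-}_{ij}(t;\Omega)$ for $\phi=-\pi/2$, and $\mathcal G_{ij}=iG^{ab,+}_{ij}(t;\Omega)$ for $\phi=0$. For every $m\ge1$, $t\ge0$, $i\in C$ and $j$,*

$$
|M_{ij}-\mathcal G_{ij}|\le\kappa W\Big[\frac{7^{m+1}}{(m+1)!}+200\sum_{l\in C\setminus\{i\}}\bar c_{il}\Big]. \tag{8}
$$

*The same bound holds if step 3 is any quantum channel $\mathcal E$, with $\sigma_j^b(t)$ replaced by $\mathcal E^\dagger(\sigma_j^b)$.*

The proof is in Appendix A. Below, "determine" means to estimate all the quantities in question simultaneously, with error at most $\epsilon\le1/2$ and failure probability at most $\delta$.

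**Heisenberg model.—** The XXZ Heisenberg model with nearest-neighbor couplings, including arbitrary bond disorder and local fields, is an example of a finite-range Hamiltonian. We treat this whole class, on a $d$-dimensional lattice with terms of diameter at most $R$. Constants and polynomials may depend on $d$, $k$ and $R$.

**Theorem 2.** *Let $H$ have finite range, $0<\beta<\infty$, and $t\ge0$.*

*(a) All $G^{ab,\mp}_{ij}(t;\Omega)$ are determined by*

$$
\mathcal R=\frac{e^{\beta\Omega}}{\epsilon^2}\,\ln\frac N\delta\;\mathrm{poly}\Big(J\tau,\Omega\tau,\ln\frac1\epsilon\Big) \tag{9}
$$

*runs.*

*(b) All the functions (1), without any window, are determined by*

$$
\mathcal R=O\Big(\epsilon^{-2-4k\beta J}\,\mathrm{polylog}(1/\epsilon)\,\ln\frac N\delta\Big) \tag{10}
$$

*runs, with a constant that depends on $\beta J$. For $d=1$ the power of $1/\epsilon$ can be taken arbitrarily close to $2$.*

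*(c) Let $P$ denote a polynomial in $J\tau$, $\Omega\tau$ and $\ln(N/\epsilon\delta)$. The functions $N^{-1}\sum_{ij}e^{i\mathbf q\cdot(\mathbf r_j-\mathbf r_i)}G^{ab,-}_{ij}(t;\Omega)$ at $N$ momenta $\mathbf q$ are determined by $(1+S)\,e^{\beta\Omega}\epsilon^{-2}P$ runs. Here $S$ bounds the static structure factor $N^{-1}\sum_{jl}e^{i\mathbf q\cdot(\mathbf r_j-\mathbf r_l)}\langle\sigma^b_j\sigma^b_l\rangle$ at these momenta.*

*(d) In (a)–(c), the pulses of one run can be implemented with ancillas by a circuit of depth $P$ with $NP$ gates, at the price of doubling $\delta$.*

The proofs are in Appendices B–E. They use neither decay of correlations nor rapid thermalization, so parts (a), (b) and (d) hold equally in ordered phases and at thermal critical points.

Part (c) is the relevant statement for clean systems. There one row determines the others, but the shot noise of its Fourier transform grows with the number of sites in the light cone. A plane-wave pulse avoids this noise, but it addresses only one momentum.

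On a digital simulator, $e^{-iHt}$ takes $\tilde O(N(1+Jt))$ gates [15]. At fixed temperature and accuracy, and apart from state preparation, the entire matrix therefore costs as much as a single evolution, up to logarithms.

**Long-range, transverse field Ising model.—** For trapped ions, Ref. [1] considered the chain

$$
H=-\sum_{i<j}\frac{J_0}{|i-j|^\alpha}\,\sigma^x_i\sigma^x_j-h\sum_i\sigma^y_i . \tag{11}
$$

It has no linear light cone in general, but we need much less than that.

**Theorem 3.** *Suppose that $\sum_lc_{il}(u)\le V_0e^{\lambda|u|}$ for all $i$ and $u$, with $\lambda<2\pi/\beta$. Then all the functions (1) are determined by $\mathrm{poly}(1/\epsilon)\ln(N/\delta)$ runs, where the polynomial does not depend on $N$ or $t$. The hypothesis holds with $V_0$ and $\lambda$ independent of $N$*

*(i) for the model (11) with $\alpha>2$, at every nonzero temperature;*

*(ii) for every Hamiltonian with $\beta J<\pi/k$, whatever its geometry.*

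Case (ii) covers the model (11) with $1<\alpha\le2$ above a fixed temperature, with $k=2$ and $J=|h|+2|J_0|\sum_{r\ge1}r^{-\alpha}$. For long-range models the pulses take $\mathrm{poly}(N)$ gates, independently of $t$.

**Limits on parallel measurements.—** The protocol uses knowledge of $H$ to build the pulses, but it treats the subsequent evolution as a black box. Among such protocols it is nearly optimal.

**Theorem 4.** *Let $H=\Omega\sum_j(1-\sigma^z_j)/2$, with $\beta\Omega\ge1$, $N\ge4$ and $\epsilon\le1/10$. Suppose that a protocol determines all $G^{yz,-}_{jj}$, windowed or not, with $\delta=1/3$ for every channel $\mathcal E$. It uses $\mathcal E$ once per run, may be adaptive, and keeps only classical data between runs. There is an absolute constant $c>0$ such that:*

*(a) Even with arbitrary input states, ancillas and measurements,*

$$
\mathcal R\ge c\,\min(N,e^{\beta\Omega})\,\epsilon^{-2}\ln N. \tag{12}
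$$

*(b) If every input is $U\rho U^\dagger$ for some unitary $U$ on the spins, then $\mathcal R\ge c\sqrt N/(\beta\Omega\,\epsilon^2)$.*

The proof is in Appendix F. For $e^{\beta\Omega}\le N$, Eq. (12) matches Eq. (9) up to the polynomial factor. At lower temperatures, including the ground state, the row-by-row count $N\epsilon^{-2}\ln N$ cannot be improved. Part (b) shows that no choice of unitary pulses, simultaneous or not, can reach the logarithmic scaling.

**Conclusions and outlook.—** Cancelling the heating of the probe reduces the number of Ramsey runs needed for the full thermal Green's function from linear to logarithmic in the system size. The method gives both response and fluctuations, requires no symmetry, and does not become less efficient at late times.

The gain is asymptotic, and we have not optimized the polynomial factors. The pulses require programmable control and knowledge of $H$ and $\beta$. As in Ref. [1], the Gibbs state is taken as given; an error $\eta$ in trace norm adds at most $\kappa W\eta$ to Eq. (8). Each time point needs its own runs. Our lower bounds concern black-box channels and do not exclude savings for particular Hamiltonian evolutions. It remains to find analog realizations of the pulses, to treat the model (11) with $\alpha\le2$ at low temperature, and to see whether parallelism in space can be combined with the parallelism in time of Ref. [9].

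## Appendix A: Technical details on compensated pulses

We prove Theorem 1. Superoperator norms are those induced by the trace norm, and we drop the site index where possible. A dot denotes $\dot O=i[H,O]$.

*Kernel bounds.* We have $f(z)=\frac1{2\pi}e^{-z^2/2\tau^2}\int_{-\Omega}^\Omega e^{i\omega z}d\omega$. For $z=u$ or $z=u-i\beta/2$, using $\tau\ge\beta$ and $\Omega\tau\ge1$,

$$
|f(z)|+\tau|f'(z)|\le\frac\Omega\pi\,e^{1/8+\beta\Omega/2}\Big(\frac32+\Omega\tau+\frac{|u|}\tau\Big)e^{-u^2/2\tau^2}\le\kappa\,\gamma(u).
$$

A contour shift gives $\tilde F=\kappa^{-1}\int du\,f(u-i\beta/2)\sigma^a(u)$. Integrating by parts for the derivatives, we find that each of $F$, $\tilde F$, $\beta\dot F$, $\beta\dot{\tilde F}$, and their adjoints, has the form

$$
\int du\,\varphi(u)\,\sigma^a(u)\qquad\text{with }|\varphi|\le\gamma. \tag{A1}
$$

Thus $D$ is a sum of two products of such operators, and $\beta\dot D$ is a sum of four.

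The function $g$ is the belief-propagation kernel [16] at inverse temperature $\beta/2$. It is an even probability density, decays as $e^{-2\pi|u|/\beta}$, and satisfies

$$
\int du\,g(u)e^{i\omega u}=\frac{\tanh(\beta\omega/4)}{\beta\omega/4}. \tag{A2}
$$

Hence $\|D\|\le2$ and $\|Q\|\le1/2$.

*Invariance of the Gibbs state.* Since $\sum_\pm L_\pm XL_\pm^\dagger=X+FXF$ and $\sum_\pm L_\pm^\dagger L_\pm=1+F^2$, the generator averaged over the flag is

$$
\mathcal LX=-i[Q,X]+FXF+\tilde FX\tilde F^\dagger-\tfrac12\{D,X\}.
$$

Equation (3) gives $F\rho F+\tilde F\rho\tilde F^\dagger=\rho^{1/2}D\rho^{1/2}$. In an energy eigenbasis with Gibbs weights $p_\mu$, therefore,

$$
(\mathcal L\rho)_{\mu\nu}=-\tfrac12D_{\mu\nu}(\sqrt{p_\nu}-\sqrt{p_\mu})^2-iQ_{\mu\nu}(p_\nu-p_\mu).
$$

By Eqs. (5) and (A2),

$$
Q_{\mu\nu}=\frac i2\tanh\frac{\beta(E_\mu-E_\nu)}4\,D_{\mu\nu}=\frac i2\,\frac{\sqrt{p_\nu}-\sqrt{p_\mu}}{\sqrt{p_\nu}+\sqrt{p_\mu}}\,D_{\mu\nu}.
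$$

The two terms cancel, so $\mathcal L\rho=0$.

*Signal of one pulse.* Let $X_0$, $X_+$, $X_-$ be the unnormalized states with flag $0$, $+$, $-$. They obey

$$
\partial_sX_0=\mathcal MX_0,\qquad\partial_sX_\pm=\mathcal LX_\pm+L_\pm X_0L_\pm^\dagger,
$$

where $\mathcal MX=\mathcal LX-X-FXF$. Both $e^{s\mathcal L}$ and $e^{s\mathcal M}$ are completely positive and do not increase the trace, so they are contractions. The map from the input state to $X_+-X_-$ is

$$
\mathcal S(s)=\int_0^sds'\,e^{(s-s')\mathcal L}\,\mathcal J\,e^{s'\mathcal M},\qquad\mathcal JX=e^{i\phi}FX+e^{-i\phi}XF. \tag{A3}
$$

In particular $\mathcal S(0)=0$ and $\mathcal S'(0)=\mathcal J$. By definition, $\kappa\,\mathrm{Tr}[B\,\mathcal J\rho]=\mathcal G_{ij}$ for $B=\sigma_j^b(t)$.

We have $\|\mathcal L\|\le5$, $\|\mathcal M\|\le5$, $\|\mathcal J\|\le2$ and $\|\mathcal S(s)\rho\|_1\le1$. The derivatives are

$$
\mathcal S^{(n)}=\mathcal L^n\mathcal S+\sum_{r=0}^{n-1}\mathcal L^r\mathcal J\mathcal M^{n-1-r}e^{s\mathcal M},
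$$

so $\|\mathcal S^{(n)}\rho\|_1\le5^n+2n\,5^{n-1}\le7^n$.

Let $P_n$ be the Legendre polynomials shifted to $[0,1]$, and set

$$
w(s)=\sum_{n=1}^m(2n+1)P_n'(0)P_n(s).
$$

By orthogonality, $\int_0^1w(s)\psi(s)\,ds=\psi'(0)$ for every polynomial $\psi$ of degree at most $m$. Since $|P_n|\le1$ and $|P_n'(0)|=n(n+1)$, we have $|w|\le m(m+1)^2(m+2)/2\le W$. Taylor's theorem now gives

$$
\Big\|\int_0^1ds\,w(s)\,\mathcal S(s)\rho-\mathcal J\rho\Big\|_1\le W\frac{7^{m+1}}{(m+1)!}. \tag{A4}
$$

*Crosstalk.* We sum over the flags of all sites other than $i$. The pulses applied before $i$ then leave $\rho$ unchanged. With $X=\mathcal S_i(s)\rho$,

$$
M_{ij}=\kappa\int_0^1ds\,w(s)\,\mathrm{Tr}\Big[B\prod_{l\text{ after }i}e^{s\mathcal L_l}\,X\Big]. \tag{A5}
$$

Telescoping the product, and using contractivity and $\mathcal L_l\rho=0$, we obtain

$$
\Big\|\prod_le^{s\mathcal L_l}X-X\Big\|_1\le\sum_l\|\mathcal L_lX\|_1\le\sum_l\big\|[\mathcal L_l,\mathcal S_i(s)]\big\|. \tag{A6}
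$$

Duhamel's formula gives $\|[\mathcal L_l,e^{s\mathcal K}]\|\le s\|[\mathcal L_l,\mathcal K]\|$ for $\mathcal K=\mathcal L_i$ or $\mathcal M_i$. Inserted in Eq. (A3), for $s\le1$, this yields

$$
\|[\mathcal L_l,\mathcal S_i(s)]\|\le\|[\mathcal L_l,\mathcal L_i]\|+\|[\mathcal L_l,\mathcal M_i]\|+\|[\mathcal L_l,\mathcal J_i]\|.
$$

By Eq. (A1), $\mathcal L_i$ is a superposition, of total weight at most $5$, of maps that multiply $X$ from the left or right by two factors $\sigma^a_i(u)$ in all. The same holds for $\mathcal M_i+1$ with weight $4$, and for $\mathcal J_i$ with weight $2$ and a single factor. The coefficients are dominated by probability measures under which each time $u$ has density $\gamma$, or density $\gamma*g$ if it comes from $Q_i$.

Left and right multiplications commute. The commutator of two such maps, on sites $i$ and $l$, is therefore bounded by the sum of $c_{il}(u-u')$ over pairs of their factors. The difference $u-u'$ has density $\gamma*\gamma*g^{*n}$ with $n\le2$, so each pair contributes at most $\bar c_{il}$ on average. Hence

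$$
\|[\mathcal L_l,\mathcal S_i(s)]\|\le(5\cdot5\cdot4+5\cdot4\cdot4+5\cdot2\cdot2)\,\bar c_{il}=200\,\bar c_{il}.
$$

Combining this with Eqs. (A4)–(A6) gives Eq. (8). The only property of $B$ that we used is $\|B\|\le1$, which also holds for $B=\mathcal E^\dagger(\sigma^b_j)$. ∎

## Appendix B: Number of runs

Choose $m=O(\ln(\kappa/\epsilon))$ so that the first term of Eq. (8) is at most $\epsilon/4$. Suppose that the sites are divided into $K$ classes, such that

$$
\sum_{l\in C\setminus\{i\}}\bar c_{il}\le\frac{\epsilon}{800\,\kappa W}\qquad\text{for every class }C\text{ and every }i\in C. \tag{B1}
$$

Then every signal has bias at most $\epsilon/2$. Each sample in Eq. (6) is bounded by $\kappa W$, and there are $18$ choices of $(a,b,\phi)$. By Hoeffding's inequality and a union bound over the $18N^2$ signals,

$$
\mathcal R=18K\Big\lceil\frac{8\kappa^2W^2}{\epsilon^2}\ln\frac{36N^2}\delta\Big\rceil \tag{B2}
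$$

runs suffice.

*Finite range.* The Lieb-Robinson bound [17] reads $c_{il}(u)\le2e^{v|u|-|i-l|/R}$, with $J\le v=O(kJ)$. Also $c_{il}\le2$, and $\min(1,e^x)\le e^{x/v\tau}$ because $v\tau\ge1$. Therefore

$$
c_{il}(u)\le2e^{|u|/\tau-|i-l|/\ell},\qquad\ell=Rv\tau.
$$

The mean of $e^{|u|/\tau}$ under $\gamma$ or $g$ is bounded by an absolute constant, so $\bar c_{il}=O(e^{-|i-l|/\ell})$.

A greedy coloring gives $K=O(r^d)$ classes within which all distances exceed $r$. The sum in Eq. (B1) is then $O(\ell^de^{-r/2\ell})$, and $r=O(\ell\ln(\ell\kappa W/\epsilon))$ suffices. Inserting this and Eq. (3) in Eq. (B2) proves Theorem 2(a). ∎

*Long range.* Under the hypothesis of Theorem 3, $e^{\lambda|u|}$ is integrable against $\gamma$ and $g$. Hence $\sum_l\bar c_{il}\le\bar V$, with $\bar V$ independent of $N$.

The weights $\bar c_{il}$ are symmetric. Following Ref. [18], take the partition into $K$ classes that minimizes the total weight within classes. Moving one site cannot lower this total, so every site has weight at most $\bar V/K$ to its own class. Thus $K=\lceil800\kappa W\bar V/\epsilon\rceil$ satisfies Eq. (B1). With the choice of $\Omega$ in Appendix C, $\kappa$ is polynomial in $1/\epsilon$, and Eq. (B2) gives the claimed number of runs.

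For case (i) we use Theorem 1 of Ref. [19]. For a chain with couplings decaying as $r^{-\alpha}$, $\alpha>2$, and any $2/\alpha<\varsigma<1$, it gives

$$
c_{il}(u)\le2e^{v|u|-r^{1-\varsigma}}+O\Big(\frac{(1+v|u|)^{1+1/(1-\varsigma)}}{r^{\varsigma(\alpha-1)}}\Big),\qquad r=|i-l|,
$$

with $v$ and the implied constant independent of $N$. Choose $\varsigma(\alpha-1)>1$, and use $c_{il}\le2$ where $r^{1-\varsigma}\le2v|u|$. Then $\sum_lc_{il}(u)$ is bounded by a polynomial in $|u|$, so any $\lambda>0$ is admissible.

For case (ii), let $C_l(X,u)$ be the largest value of $\|[O(u),\sigma_l^b]\|$ over $b$ and over operators $O$ of unit norm supported on $X$. For $u\ge0$ the Lieb-Robinson recursion [17] is

$$
C_l(X,u)\le C_l(X,0)+2\sum_{Y\cap X\ne\emptyset}\|h_Y\|\int_0^uC_l(Y,u')\,du'.
$$

Summing over $l$ and maximizing over $|X|\le k$, Grönwall's inequality gives $\sum_lc_{il}(u)\le2k\,e^{2kJ|u|}$. Negative times are treated in the same way. The condition $2kJ<2\pi/\beta$ is that of case (ii). ∎

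## Appendix C: Removing the frequency window

Let $b_y=\max_\pm\|\sigma^a_i(\pm iy)\|$ for $y>0$. The function $\Phi(z)=e^{-z^2/2\tau^2}\sigma_i^a(z)$ is entire, and

$$
A_i=\int_{\mathrm{Im}\,z=-y}\frac{e^{i\Omega z}-e^{-i\Omega z}}{2\pi iz}\,\Phi(z)\,dz.
$$

Moving the first term to $\mathrm{Im}\,z=y$ picks up the residue $\Phi(0)=\sigma^a_i$. Both remaining integrands carry a factor $e^{-\Omega y}$, so

$$
\|A_i-\sigma_i^a\|\le\sqrt{\frac2\pi}\,\frac\tau y\,b_y\,e^{y^2/2\tau^2}e^{-\Omega y}. \tag{C1}
$$

The $n$-fold commutator of $H$ with $\sigma^a_i$ has norm at most $(2kJ)^nn!$, because at the $r$th step each term is supported on at most $rk$ sites. Hence $b_y\le2$ for $y=1/4kJ$, and

$$
|G(t;\Omega)-G(t)|\le2\|A_i-\sigma_i^a\|\le16kJ\tau\,e^{-\Omega/4kJ}.
$$

The choice $\Omega=4kJ\ln(32kJ\tau/\epsilon)$ makes this $\epsilon/2$ and gives $e^{\beta\Omega}=(32kJ\tau/\epsilon)^{4k\beta J}$. Theorem 2(a), applied with error $\epsilon/2$, then yields Eq. (10).

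For finite-range chains, $b_y$ is bounded uniformly in $N$ for every $y$ [20]. Equation (C1) then allows $e^{\beta\Omega}=O(\epsilon^{-\beta/y})$ with $y$ arbitrarily large. This proves Theorem 2(b). ∎

## Appendix D: Momentum-resolved response

Take $\phi=-\pi/2$, and choose $m$ and $r$ as in Appendix B with $\epsilon$ replaced by $\epsilon/N$. Then $K$ and $W$ are bounded by a polynomial $P$, and each Fourier sum in Theorem 2(c) has bias at most $\epsilon/2$. A run on class $C$ contributes $\kappa w(s)\,\hat z\hat y$ to this sum, where

$$
\hat z=N^{-1/2}\sum_{i\in C}e^{-i\mathbf q\cdot\mathbf r_i}z_i,\qquad\hat y=N^{-1/2}\sum_je^{i\mathbf q\cdot\mathbf r_j}y_j.
$$

Fix $s$. The state averaged over all flags is exactly $\rho$, which is stationary, so $\mathbb E|\hat y|^2\le S$.

For this value of $\phi$, $\mathcal JX$ is traceless for every $X$. By Eq. (A3), so is $\mathcal S(s)X$. Each flag therefore has mean zero given all earlier flags. Azuma's inequality, applied to the real and imaginary parts, gives $\mathrm{Prob}(|\hat z|^2>8\ln N)\le4/N^2$. Since $|\hat z|^2\le N$ and $|\hat y|^2\le N$,

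$$
\mathbb E|\hat z\hat y|^2\le8S\ln N+4.
$$

Adding one independent run from each class gives an estimator of variance at most $K\kappa^2W^2(8S\ln N+4)$. Median-of-means estimation and a union bound over the momenta prove Theorem 2(c). ∎

## Appendix E: Circuit for the pulses

We store the flag in a three-level ancilla prepared in $|0\rangle$. The pulse is then an ordinary Lindblad evolution with Hamiltonian $Q\otimes1$ and the five jump operators

$$
L_\pm\otimes|\pm\rangle\langle0|,\qquad L_\pm\otimes(1-|0\rangle\langle0|),\qquad\tilde F\otimes1.
$$

Fix an accuracy $\eta$, and write $P_\eta$ for a polynomial in $J\tau$, $\Omega\tau$ and $\ln(1/\eta)$. We make three approximations. Each changes these operators, and hence the pulse in diamond norm, by at most $\eta P_\eta$.

1. Restrict the integrals (A1) to $|u|=O(\tau\ln(1/\eta))$, and the integral (5) to $\eta\beta\le|u|=O(\beta\ln(1/\eta))$. The discarded weight is controlled by the bounds on $\gamma$ and $g$.
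2. Keep only the terms of $H$ within a ball of radius $O(\ell\ln(1/\eta))$ around the site. The Lieb-Robinson bound controls the error at the times retained.
3. Replace the integrals by Riemann sums. The truncated integrands have derivatives polynomial in $J\tau$, $\Omega\tau$ and $1/\eta$, in units of their respective time scales, so a polynomial number of grid points suffices.

Each sum is a linear combination of unitaries. It is block-encoded by a uniform superposition over grid points, a rotation by the computed kernel, and controlled evolutions within the ball. The normalization is at most the length of the interval times the maximum of the kernel, which is $\mathrm{polylog}(1/\eta)$. The controlled evolutions take $P_\eta$ gates [21], and so do the sums and products that form $L_\pm$ and $Q$.

The algorithm of Ref. [22] simulates a Lindblad evolution with a fixed number of block-encoded operators, for time at most one, at a cost polynomial in their normalizations and in $\ln(1/\eta)$. One pulse therefore takes $P_\eta$ gates inside its ball.

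Choose $\eta$ so that each pulse has error at most $\delta/(N\mathcal R)$. Then $P_\eta\le P$, and the distribution of all outcomes changes by at most $\delta$ in total variation. Theorem 1 allows any order of the pulses, so we arrange them in $P$ layers with disjoint balls. This proves Theorem 2(d). For long-range models we omit step 2, at a cost polynomial in $N$. ∎

## Appendix F: Lower bounds

Let $n_j=(1-\sigma_j^z)/2$, $p=(1+e^{\beta\Omega})^{-1}$ and $\theta=5\epsilon\le1/2$. Let $\Pi$ project on $\sum_jn_j\le n_0$, with $n_0$ chosen below. For a string $\xi\in\{\pm1\}^N$, the channel $\mathcal E_\xi$ performs the measurement

$$
E_\xi(y)=2^{-N}\Big[\Pi\prod_j(1+\theta\xi_jy_j\sigma^x_j)\,\Pi+1-\Pi\Big],\qquad y\in\{\pm1\}^N,
$$

and outputs the $\sigma^z$ eigenstate $|y\rangle$. Then $\mathcal E_\xi^\dagger(\sigma_j^z)=\theta\xi_j\Pi\sigma_j^x\Pi$. The operator $\Pi\sigma^x_j\Pi$ acts as $\sigma_j^x$ if the other spins carry fewer than $n_0$ excitations, and vanishes otherwise. Therefore

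$$
G^{yz,-}_{jj}=2\theta\xi_j\tanh(\beta\Omega/2)\;\mathrm{Prob}_\rho\Big(\sum_{l\ne j}n_l<n_0\Big).
$$

The window multiplies this by $\chi(\Omega)>0.47$. If the probability is at least $1/2$, the magnitude exceeds $\epsilon$ with or without the window. A successful protocol then identifies $\xi$.

*Arbitrary probes.* Take $n_0=\lfloor2pN\rfloor+1$. Markov's inequality gives the required probability.

Consider one run, with input $\Psi$ on the spins and an ancilla. Any final measurement can be simulated from $y$ and the outcome $o$ of an ancilla measurement $\{T_{o|y}\}$. The outcome distribution is $P_\xi(y,o)=\mathrm{Tr}[E_\xi(y)\Psi_{y,o}]$, where $\Psi_{y,o}=\mathrm{Tr}_{\rm anc}(T_{o|y}\Psi)\ge0$. For every $y$, the sum $\sum_o\Psi_{y,o}$ is the reduced spin state $\Psi_{\rm s}$.

Let $\xi^j$ be $\xi$ with its $j$th sign reversed, and define

$$
\Gamma=\prod_{l\ne j}(1+\theta\xi_ly_l\sigma_l^x),\qquad X_{y,o}=2^{-N}\,\Gamma^{1/2}\Pi\Psi_{y,o}\Pi\,\Gamma^{1/2}\ge0.
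$$

Then $|P_\xi-P_{\xi^j}|=2\theta|\mathrm{Tr}\,X\sigma_j^x|$ and $P_{\xi^j}\ge(1-\theta)\mathrm{Tr}\,X$. Positivity of $X$ gives $(\mathrm{Tr}\,X\sigma^x_j)^2\le4\,\mathrm{Tr}\,X\;\mathrm{Tr}\,Xn_j$. Bounding the relative entropy $\mathsf D$ by the chi-squared divergence,

$$
\mathsf D(P_\xi\|P_{\xi^j})\le32\theta^2\sum_{y,o}\mathrm{Tr}\,X_{y,o}n_j=32\theta^2\,\mathrm{Tr}(\Pi\Psi_{\rm s}\Pi\,n_j).
$$

The last step uses that $\Gamma$ commutes with $n_j$ and averages to one over $y$. The sum over $j$ is at most $32\theta^2n_0$, whatever the input. By the chain rule, the distributions $\mathbb P_\xi$ of the whole adaptive record obey

$$
\sum_j\mathsf D(\mathbb P_\xi\|\mathbb P_{\xi^j})\le32\theta^2n_0\mathcal R. \tag{F1}
$$

We now use a standard change of measure; see, e.g., Ref. [23]. Let $e_j$ be the probability under $\mathbb P_\xi$ that the protocol outputs $\xi^j$, so that $\sum_je_j\le1$. Under $\mathbb P_{\xi^j}$ the same event has probability at least $2/3$. Data processing gives

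$$
\mathsf D(\mathbb P_{\xi^j}\|\mathbb P_\xi)\ge\tfrac23\ln(1/e_j)-\ln2.
$$

By Jensen's inequality, the average over $j$ is at least $\frac23\ln N-\ln2\ge\frac16\ln N$. Averaging also over $\xi$ makes the order of the two arguments irrelevant, so Eq. (F1) yields $32\theta^2n_0\mathcal R/N\ge\frac16\ln N$. Since $n_0/N\le3/\min(N,e^{\beta\Omega})$, Eq. (12) follows. The argument without a window also applies at $\beta=\infty$. ∎

*Unitary probes.* Take $n_0=\lceil pN+\sqrt N\rceil$. Chebyshev's inequality gives the required probability. For an input $\rho'=U\rho U^\dagger$, put $X=\Pi\rho'\Pi$ and $\pi_0=\mathrm{Tr}\,X$. If $\pi_0=0$, the run carries no information, so assume $\pi_0>0$.

With probability $1-\pi_0$ the output $y$ is uniform. Otherwise it is a noisy copy, with correlations $\theta\xi_j$, of the outcomes of measuring all $\sigma_j^x$ in the state $X/\pi_0$. Independent bit noise of correlation $\pm\theta$ contracts the relative entropy to the uniform distribution by a factor $\theta^2$ [24]. Measuring all $\sigma^x_j$ in $\rho$ gives uniform outcomes. By convexity and data processing,

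$$
\mathsf D(P_\xi\|\mathrm{unif})\le\theta^2\pi_0\,\mathsf D(X/\pi_0\|\rho)=\theta^2\big[\mathrm{Tr}\,X\ln X-\mathrm{Tr}\,X\ln\rho-\pi_0\ln\pi_0\big]. \tag{F2}
$$

Let $\Sigma=\beta\Omega pN+\ln Z$ be the entropy of $\rho$. The support of $X$ has at most $n_0$ excitations, so

$$
-\mathrm{Tr}\,X\ln\rho\le\pi_0\big[\Sigma+\beta\Omega(\sqrt N+1)\big].
$$

The operator $X$ has the same spectrum as $\rho'^{1/2}\Pi\rho'^{1/2}\le\rho'$. Operator monotonicity of the logarithm gives

$$
\mathrm{Tr}\,X\ln X\le\mathrm{Tr}\,\Pi\rho'\ln\rho'\le-\pi_0\Sigma+\mathrm{Tr}\,\rho\,|\ln\rho+\Sigma|\le-\pi_0\Sigma+\tfrac12\beta\Omega\sqrt N.
$$

The last step bounds the mean absolute deviation of $\ln\rho$ by its standard deviation, $\beta\Omega\sqrt{Np(1-p)}$.

Since $-\pi_0\ln\pi_0\le1/e$, the right side of Eq. (F2) is at most $3\theta^2\beta\Omega\sqrt N$. This bounds the information that one run gives about a uniformly random $\xi$, conditioned on any history. Fano's inequality requires a total information of at least $(2N/3-1)\ln2$, and Theorem 4(b) follows. ∎
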